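# The lowest rank of an extreme PPT state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an extreme PPT state with local ranks $m$ and $n$ has rank at least $m+n-2$. When equality holds, its partial transpose has the same rank, its kernel is spanned by a general unextendible product basis, and this basis determines the state. This completes the proof of a conjecture of Leinaas, Myrheim and Sollid and proves a conjecture of Chen and Đoković.

## 1. Known results and the new theorem

A bipartite state $\rho$ is *PPT* if its partial transpose $\rho^\Gamma$ is positive semidefinite. It is *extreme* if it is an extreme point of the set of PPT states. Its *local ranks* $m,n$ are the ranks of its reduced states. A *general unextendible product basis* (gUPB) is a set of product vectors whose orthogonal complement is nonzero and contains no product vector.

Entangled PPT states have rank at least four [5]. Skowronek [9] and, independently, Chen and Đoković [1] described those of rank four in $3\times3$, confirming numerical results of [8]. Such a state is extreme, its partial transpose has rank four, and it is determined by a gUPB spanning its kernel. That gUPB is locally equivalent to an orthogonal one. This last property already fails in $3\times4$ [2].

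For $m,n>2$, the following statements were conjectured: (i)–(iii) by Leinaas, Myrheim and Sollid [7], and (iv) by Chen and Đoković [2].

- (i) There are extreme states of rank $m+n-2$ with local ranks $m,n$.
- (ii) There are none of smaller rank.
- (iii) For the states in (i), $\rho^\Gamma$ also has rank $m+n-2$.
- (iv) The states in (i) are *strongly extreme*: no other PPT state has the same range.

The best previous results I know are those of [2]. That paper proves (i), and proves (ii) for $\min(m,n)\le4$. It proves (iii) and (iv) for "good" states, whose kernel meets the Segre variety transversally. It also shows that states as in (i) need not be good.

We prove (ii), (iii) and (iv) without restriction.

**Theorem.** *Let $\rho$ be an extreme PPT state on $\mathbb C^m\otimes\mathbb C^n$ with local ranks $m,n$. Then*
$$\operatorname{rank}\rho\ge m+n-2 .$$
*If equality holds, then:*

1. *$\operatorname{rank}\rho^\Gamma=m+n-2$.*
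2. *$\rho$ is the only PPT state whose range is contained in the range of $\rho$.*
3. *$\ker\rho$ is spanned by a gUPB.*

The bound is sharp for all $m,n>2$ by (i). Decomposing a PPT state into extreme ones gives the following consequence.

**Corollary.** *Every PPT state of rank $r$ is a mixture of PPT states whose two local ranks sum to at most $r+2$. In particular, its Schmidt number is at most $\lfloor r/2\rfloor+1$.*

The proof studies the fibres of the map $(x,y)\mapsto\rho^{1/2}(x\otimes y)$. Their ends at infinity define finitely many orthogonal projections on the range of $\rho$. For an extreme state of rank at most $m+n-2$, these projections act irreducibly. If the rank is smaller than $m+n-2$, we construct a splitting of the state or an invariant subspace.

**Conventions and tools.** Inner products are conjugate-linear in the first argument. "General" means outside a proper algebraic subset. An *arc* is a meromorphic germ in one variable $t$.

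We use the theorems of Bertini, Sard and Hartogs, the fibre dimension theorems, and resolution of singularities. We also use two standard facts about arcs:

- Every point in the closure of the image of a polynomial map is a limit along an arc.
- A regular function on an irreducible affine variety is constant if it is bounded along every arc.

Finally, we use Deligne's theorem [3, Corollaire 3.2.14]: *on a smooth complex projective variety, a global differential form with logarithmic poles along a normal crossing divisor is closed.*

## 2. Zeros and arcs

Let $A,B$ be complex vector spaces of dimensions $m,n$. A *PPT map* is a nonzero bilinear map $\beta:A\times B\to H$ for which there is a bilinear map $\gamma:\overline A\times B\to H'$ with
$$\|\beta(x,y)\|=\|\gamma(x,y)\|\quad\text{for all }x,y.$$
Here $H,H'$ are Hilbert spaces spanned by the values of $\beta,\gamma$. Polarization gives
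$$\langle\beta(a,b),\beta(x,y)\rangle=\langle\gamma(x,b),\gamma(a,y)\rangle. \tag{1}$$

A PPT state gives such a pair, namely $\beta=\rho^{1/2}(x\otimes y)$ and $\gamma=(\rho^\Gamma)^{1/2}(\bar x\otimes y)$. Then $\dim H=\operatorname{rank}\rho$ and $\dim H'=\operatorname{rank}\rho^\Gamma$. Conversely, the Gram form of a PPT map is an unnormalized PPT state.

The definition is symmetric in $\beta,\gamma$ and in $A,B$. Nonzero restrictions and orthogonal direct sums of PPT maps are PPT. So is the tensor product of two nonzero quotient maps.

We call $\beta$ *nondegenerate* if its null spaces in $A$ and $B$ are zero. Dividing by the null spaces gives the *reduction* of $\beta$. Put
$$Y=\overline{\beta(A\times B)},\qquad e=e(\beta)=m+n-\dim Y .$$
Thus $e\ge1$ is the dimension of a general fibre, and $e\ge m+n-\dim H$. Write $x^\perp=\{y:\beta(x,y)=0\}$, and use the same notation for annihilators of subspaces on either side.

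**Lemma 1.** *Let $\beta$ be a PPT map.*

(a) *If $\beta(x,y)=0$, then $\beta(x,B)$ is orthogonal to $\beta(A,y)$.*

(b) *Only finitely many subspaces of $A$ and $B$ are annihilators. For general $x$ in a subspace $A'$, we have $x^\perp=A'^\perp$.*

Part (a) and its use on tangent vectors are known [4, 9].

*Proof.* Part (a) follows from (1), since $\gamma(x,y)=0$.

Suppose $\beta(x,\cdot)$ has constant rank on a connected complex submanifold of $A$. Let $y(x)\in x^\perp$ be a local holomorphic section. Then $\beta(dx,y)+\beta(x,dy)=0$, and the two terms are orthogonal. Hence $dy\in x^\perp$, so $x^\perp$ is constant on the submanifold.

Applying this to a finite stratification of $A$ shows that there are finitely many spaces $x^\perp$, and hence finitely many intersections of them. The same holds with $A,B$ interchanged. Applying it to the set of maximal rank in $A'$ proves the last assertion. ∎

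For the rest of this section $\beta$ is nondegenerate. A *flat* is a pair $S=(A_S,B_S)$ of nonzero subspaces, each the annihilator of the other. It has two *blocks*
$$\beta_S^1:A_S\times(B/B_S)\to H_S^1,\qquad \beta_S^2:(A/A_S)\times B_S\to H_S^2 .$$
Both are nondegenerate PPT maps, and $H_S^1\perp H_S^2$. Denote their image closures and fibre dimensions by $Y_S^l$ and $e_S^l$.

Choose complements of $A_S$ and $B_S$. Write $x=x_1+x_2$ and $y=y_1+y_2$ accordingly, with $x_1\in A_S$ and $y_2\in B_S$. Then
$$\beta(t^{-1}x_1+x_2,\;ty_1+y_2)=\beta(x_1,y_1)+\beta(x_2,y_2)+t\beta(x_2,y_1)=:\beta_t(x,y). \tag{2}$$
Hence $Y_S^1\times Y_S^2\subset Y$ and $e\le e_S^1+e_S^2$.

Call $S$ a *facet* if $e=e_S^1+e_S^2$. In that case $Y=Y_S^1\times Y_S^2$ and $H=H_S^1\oplus H_S^2$. Let $P_S$ be the orthogonal projection onto $H_S^1$.

For a facet, $\beta_0$ is a submersion onto $Y$ at a general point. The implicit function theorem gives local holomorphic functions $x_l(h,t),y_l(h,t)$, passing through that point at $t=0$, such that
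$$\beta(t^{-1}x_1+x_2,\;ty_1+y_2)=h\qquad(h\in Y). \tag{3}$$

Any arc can be written as $x(t)=\sum f_i(t)a_i$, $y(t)=\sum g_j(t)b_j$ with constant vectors $a_i,b_j$. We can take $f_i=t^{p_i}+\cdots$ and $g_j=t^{q_j}+\cdots$, where the $p_i$ and the $q_j$ are strictly increasing.

**Lemma 2 (no cancellation).** *Suppose $\beta(x(t),y(t))=t^\mu h+\cdots$ with $h\neq0$.*

(a) *We have $\beta(a_i,b_j)=0$ whenever $p_i+q_j<\mu$, and $h=\sum_{p_i+q_j=\mu}\beta(a_i,b_j)$.*

(b) *Suppose $p_k+q_l<\mu$, and put*
$$x'=\sum_{i\le k}f_ia_i,\qquad y'=\sum_{q_j<\mu-p_k}g_jb_j .$$
*There is a flat $S$ with $a_k,x'\in A_S$ and $b_l,y'\in B_S$. Moreover $h=h^1+h^2$, where*
$$h^1=\lim t^{-\mu}\beta(x',y)\in Y_S^1,\qquad h^2=\lim t^{-\mu}\beta(x,y')\in Y_S^2 .$$

*Proof.* Let $\nu$ be the least value of $p_i+q_j$ with $\beta(a_i,b_j)\ne0$. If $p_i+q_j=p_{i'}+q_{j'}=\nu$ and $i<i'$, then $\beta(a_i,b_{j'})=0$. By Lemma 1(a), the terms of order $\nu$ are mutually orthogonal. They cannot cancel, so $\nu=\mu$.

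For (b), the $a_i$ occurring in $x'$ annihilate the $b_j$ occurring in $y'$, so some flat contains them all. A pair with $p_i+q_j=\mu$ satisfies exactly one of $i\le k$ and $q_j<\mu-p_k$. ∎

Call a bilinear map $\psi$ on $A\times B$ *fibre-constant* if it takes finitely many values on a general fibre of $\beta$. Equivalently, $e(\beta\oplus\psi)=e(\beta)$. Equivalently again, $d\psi$ vanishes on $\ker d\beta$ at a general point.

**Lemma 3.** (a) *$\psi$ is fibre-constant if and only if $\psi(A_S,B_S)=0$ for every facet $S$.*

(b) *If $e\ge2$, then facets exist, and their subspaces $A_S$ span $A$.*

*Proof.* (a) A fibre-constant $\psi$ is bounded along (3), so $\psi(x_1,y_2)=0$ for general $x_1,y_2$.

Conversely, a general $h\in Y$ lies in $Y_S^1\times Y_S^2$ only if $S$ is a facet. By Lemma 2(b), a map $\psi$ vanishing on all facets is bounded along every arc in $\beta^{-1}(h)$. It is therefore constant on each component.

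(b) Otherwise some linear form $p\ne0$ vanishes on all these $A_S$, and $p(x)y$ is fibre-constant. For general $y$ the map $\beta(\cdot,y)$ is injective, by Lemma 1(b). So $p(x)y$ and $\beta(x,y)$ generically determine $x\otimes y$, which gives $e=1$. ∎

## 3. The flats determine the fibre dimension

The *type* of a nondegenerate PPT map consists of $(m,n)$ and the poset of its flats. The flats are ordered by inclusion of $A_S$ and labelled by $(\dim A_S,\dim B_S)$.

**Lemma 4.** *The type determines $e$. In particular, $\beta$ and $\gamma$ have the same $e$ and the same facets.*

*Proof.* Let $Z\subset\mathbb P(A)\times\mathbb P(B)$ be the zero set of $\beta$. Let $\delta(\beta)$ be the number of points outside $Z$ at which $m+n-2$ general linear forms in $\beta$ vanish. Then $\delta>0$ exactly when $e=1$. If $m=1$ or $n=1$, then $\delta=1$.

For $m,n\ge2$ and general hyperplanes $A'\subset A$, $B'\subset B$, we claim that
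$$\delta(\beta)=\delta(\beta|_{A'\times B})+\delta(\beta|_{A\times B'})-\sum_{\text{flats }S}\delta(\beta_S^1)\,\delta(\beta_S^2). \tag{4}$$

Take a general subspace $L\subset H$ of codimension $m+n-3$. Outside $Z$, the condition $\beta\in L$ defines a smooth curve $C$, possibly empty. Call the points added in its smooth completion *ends*.

The first two terms on the right of (4) sum to the degree of $\mathcal O(1,1)$ on the completion. A further general linear form in $\beta$ has $\delta(\beta)$ simple zeros on $C$. At an end it vanishes to the order $\mu>0$ of Lemma 2, where we normalize $p_1=q_1=0$. It remains to count the ends and their orders.

*Constructing ends.* Blow up $\mathbb P(A_S)\times\mathbb P(B_S)$. Points of the blow-up are represented by $(x_1,y_1,x_2,y_2,s)$ with $x_1$, $y_2$ and $(x_2,y_1)$ nonzero. They map to $([x_1+sx_2],[sy_1+y_2])$, and $\beta$ pulls back to $s\beta_s$.

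On the exceptional divisor $s=0$, the rational map $\beta_0$ dominates the join of $\mathbb P(Y_S^1)$ and $\mathbb P(Y_S^2)$. This join misses $\mathbb P(L)$ unless $e_S^1=e_S^2=1$. In that case both the degree of the join and the degree of the map are the products of those for the blocks.

So $\beta_0\in L\setminus\{0\}$ has $\delta(\beta_S^1)\delta(\beta_S^2)$ solutions on the exceptional divisor, all transverse. Each lies on a unique branch of $C$. This branch has local parameter $s$ and gives an end with $\mu=1$. These ends satisfy $x_1^\perp=B_S$, so different flats give different ends.

*There are no other ends.* At an end, apply Lemma 2(b) with $k=l=1$. It gives a flat $S$ with $0\ne h\in L\cap(Y_S^1\times Y_S^2)$. Since $L$ is general and there are finitely many flats, we have $e_S^1=e_S^2=1$, and $h^1,h^2$ are general points of $Y_S^1,Y_S^2$.

The blocks have no facets. Apply Lemma 2(b) to the arcs $(x',y)$ and $(x,y')$ in the blocks. It shows that in each case the orders of the two factors sum to $\mu$. As $x'$ and $y'$ have order zero, both $y\bmod B_S$ and $x\bmod A_S$ have order $\mu$. Thus the arc converges in the blow-up to a point of $s=0$ with $\beta_0=h\in L$. This end has already been counted, and (4) follows.

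The flats of the two blocks correspond to the flats below and above $S$. By Lemma 1(b), $\beta|_{A'\times B}$ is nondegenerate, and its flats are the pairs $(A_S\cap A',B_S)$ with $\dim A_S\ge2$. Thus the type of $\beta$ determines all types on the right of (4). By induction it determines $\delta$.

If $e\ge2$, a general projective fibre has dimension $e-1\ge1$ and maps generically injectively to $\mathbb P(A)$. It therefore meets $\mathbb P(A')\times\mathbb P(B)$. So restriction to $A'$ preserves $Y$ and lowers $e$ by one. Hence $e-1$ is the number of general hyperplane restrictions needed to make $\delta$ positive, and this depends only on the type.

Finally, $\beta$ and $\gamma$ have the same flats, and so do their corresponding blocks. ∎

## 4. Splitting off common eigenspaces

An *extension* of a PPT map is a pair of linear maps $\alpha:B\to H$, $\alpha':B\to H'$ such that
$$\langle\alpha(b),\beta(x,y)\rangle=\langle\gamma(x,b),\alpha'(y)\rangle. \tag{5}$$
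This implies
$$\beta(x,b)=0\ \Longrightarrow\ \alpha(b)\perp\beta(x,B)\ \text{ and }\ \alpha'(b)\perp\gamma(x,B). \tag{6}$$
Primes on projections will denote the corresponding objects for $\gamma$. By (1), for a facet $S$ every $a\in A$ gives an extension $(P_S\beta(a,\cdot),P'_S\gamma(a,\cdot))$ of $\beta_S^1$.

Now let $\beta$ be nondegenerate with $e\ge2$. For a function $\varepsilon$ from the facets to $\{1,2\}$, put
$$H_\varepsilon=\bigcap_S H_S^{\varepsilon(S)},\qquad U_\varepsilon=A\Big/\sum_{\varepsilon(S)=2}A_S,\qquad V_\varepsilon=B\Big/\sum_{\varepsilon(S)=1}B_S .$$
The $H_\varepsilon$ are the common eigenspaces of the $P_S$. Let $H_*$ be the orthogonal complement of their sum, and let $Q_\varepsilon,Q_*$ be the orthogonal projections onto these spaces. The map $Q_\varepsilon\beta$ factors through $U_\varepsilon\times V_\varepsilon$.

The $P_S$ are self-adjoint and have no common eigenvector in $H_*$. Therefore:

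$(*)$ *$H_*$ has no nonzero invariant subquotient on which all the $P_S$ commute.*

For any subspace $H_0\subset H$, write $Q_0$ for its projection. Let $A_0\times B_0$ be the domain of the reduction of $Q_0\beta$, and let $x_0,y_0$ be the images of $x,y$ there.

**Lemma 5.**

(a) *$Y=H_*\times\prod_\varepsilon Q_\varepsilon Y$. If $U_\varepsilon,V_\varepsilon\neq0$, then $\dim Q_\varepsilon Y=\dim U_\varepsilon+\dim V_\varepsilon-1$.*

(b) *Let $Q$ be $Q_\varepsilon$ or $Q_*$. Then $\|Q\beta\|=\|Q'\gamma\|$ pointwise. Every extension $(\alpha,\alpha')$ of $\beta$ gives an extension $(Q\alpha,Q'\alpha')$ of $Q\beta$.*

(c) *If $0\ne H_0\subset H_*$, then $x_0\otimes y_0$ is not fibre-constant, and*
$$\dim A_0+\dim B_0\ge\dim H_0+2. \tag{7}$$

(d) *If $H=H_*$, then the spaces $A_S\otimes B_S$ of the facets span the kernel of $\beta:A\otimes B\to H$.*

*Proof.* (a) Consider the operators $X$ such that $Xh+(1-X)h'\in Y$ for all $h,h'\in Y$. They form a closed set that is stable under products and contains every $P_S$ and $1-P_S$. The powers of a product of orthogonal projections converge to the projection onto the intersection of their ranges. So this set contains each $Q_\varepsilon$, and $Y=Q_*Y\times\prod Q_\varepsilon Y$.

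Let $T$ be the tangent space of $Q_*Y$ at a general point, and let $\mathrm{II}:T\times T\to H_*/T$ be the second fundamental form. The variety $Q_*Y$ is a product with respect to each $P_S$. Hence $T$ is invariant, and
$$P_S\,\mathrm{II}(u,v)=\mathrm{II}(P_Su,v)=\mathrm{II}(u,P_Sv).$$
So the span of the values of $\mathrm{II}$ is invariant, and the $P_S$ commute on it. By $(*)$, $\mathrm{II}=0$. The cone $Q_*Y$ is therefore linear, and it equals $H_*$.

Suppose $U_\varepsilon,V_\varepsilon\ne0$, and write $\tilde x,\tilde y$ for images in these spaces. Let $\widehat Y$ be the image closure of the PPT map $\widehat\beta=\beta\oplus(\tilde x\otimes\tilde y)$. By Lemma 3, $\dim\widehat Y=\dim Y$.

Apply (2) to $\widehat\beta$ and compare dimensions. For each facet, this shows that $\widehat Y$ is a product with respect to the projection onto $H_S^{\varepsilon(S)}\oplus(U_\varepsilon\otimes V_\varepsilon)$. Taking limits of products of projections as above gives
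$$\widehat Y=\{(Q_\varepsilon\beta(x,y),\tilde x\otimes\tilde y)\}\times(1-Q_\varepsilon)Y. \tag{8}$$
The first factor has dimension $\dim U_\varepsilon+\dim V_\varepsilon-1$. Comparison with $Y$ finishes (a).

(b) By subtraction it suffices to treat $Q=Q_\varepsilon$, and we may assume $U_\varepsilon,V_\varepsilon\ne0$. We first show that any nonzero $\tilde x,\tilde y$ have lifts at which $\beta$ takes a value in $H_\varepsilon$.

By (8), $(Q\beta(x,y),\tilde x\otimes\tilde y)$ is the limit of $\widehat\beta$ along an arc. By Lemma 2 it equals $\sum_{p_i+q_j=0}\widehat\beta(a_i,b_j)$. For two of these pairs with $i<i'$, we have $\widehat\beta(a_i,b_{j'})=0$. Thus the vectors $\beta(a_i,b_j)$ are mutually orthogonal, and exactly one of the tensors $\tilde a_i\otimes\tilde b_j$ is nonzero.

That tensor equals $\tilde x\otimes\tilde y$. For the corresponding pair,
$$\|Q\beta(a_i,b_j)\|=\|Q\beta(x,y)\|\ge\|\beta(a_i,b_j)\|.$$
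After rescaling, $a_i,b_j$ are the required lifts.

At these lifts, $\|Q'\gamma\|\le\|\gamma\|=\|Q\beta\|$. The outer terms depend only on $\tilde x,\tilde y$, so $\|Q'\gamma\|\le\|Q\beta\|$ everywhere. By Lemma 4 we may interchange $\beta$ and $\gamma$, which gives equality. In particular, $\gamma$ takes a value in $H'_\varepsilon$ at the lifts.

At the lifts, (5) with $b=y$ now reads
$$\langle Q\alpha(y),Q\beta(x,y)\rangle=\langle Q'\gamma(x,y),Q'\alpha'(y)\rangle .$$
By (6), both sides depend only on $\tilde x,\tilde y$. So this identity holds everywhere, and polarization in $y$ proves (b).

(c) Suppose $x_0\otimes y_0$ is fibre-constant. By Lemma 3, for each facet either $A_S$ maps to zero in $A_0$ or $B_S$ maps to zero in $B_0$. Then $H_0$ lies in some $H_\varepsilon$, a contradiction.

By (a), $Q_0\beta$ dominates $H_0$. If (7) failed, the map $x_0\otimes y_0\mapsto Q_0\beta(x,y)$ would be generically finite, and $x_0\otimes y_0$ would be fibre-constant.

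(d) Let $\psi$ be a bilinear form vanishing on all facets. The image closure of $\beta\oplus\psi$ is generically finite over $Y=H$. Locally it is the graph of a holomorphic function $g$, homogeneous of degree one. By (2) and comparison of dimensions, for each facet $g$ is locally a function of $P_Sh$ plus a function of $(1-P_S)h$.

Its third derivative $\tau$ at a general point therefore satisfies $\tau(P_Su,v,w)=\tau(u,P_Sv,w)$. The standard argument that the centre of a cubic form is commutative gives
$$\tau(P_SP_Tu,v,w)=\tau(u,P_Sv,P_Tw)=\tau(P_TP_Su,v,w).$$
So the radical of $\tau$ is invariant, and the projections commute modulo it. By $(*)$, $\tau=0$. Homogeneity makes $g$ linear. Thus $\psi$ is a linear form in $\beta$, which proves (d) by duality. ∎

## 5. Flexible maps

Call a nondegenerate PPT map *flexible* if $Y=H$ and (7) holds for every nonzero subspace $H_0\subset H$.

By Lemma 5, the reduction of $Q_*\beta$ is flexible whenever $H_*\ne0$. Conversely, a flexible map has $e\ge2$. For such a map, Lemma 5(a) and (7) show that $U_\varepsilon=0$ or $V_\varepsilon=0$ for every $\varepsilon$.

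**Lemma 6.** *If $\beta$ is flexible, the set where $d\beta$ is not surjective has codimension at least two in $A\times B$.*

*Proof.* Suppose it has a hypersurface component $\Delta=\{f=0\}$, with $f$ irreducible. Then $f$ is bihomogeneous. By symmetry, assume it has positive degree in $x$.

*Case 1: $f$ is linear.* Let $\tau$ be the restriction of $\beta$ to $\ker f\times B$. Its values span $H$, since a vector orthogonal to them would span an $H_0$ with $\dim A_0=\dim B_0=1$. Lemma 1(a) then shows that $\tau$ is nondegenerate.

By Sard's theorem $\tau$ is not dominant, so $e(\tau)\ge e\ge2$. Lemma 5(a), applied to $\tau$, gives a nonzero $H_\varepsilon$ with $\dim H_\varepsilon\ge\dim U_\varepsilon+\dim V_\varepsilon$.

Take $H_0=H_\varepsilon$ for the map $\beta$. Then $\dim A_0\le\dim U_\varepsilon+1$. By Lemma 1(a), $\dim B_0\le\dim V_\varepsilon$. This contradicts (7).

*Case 2: $f$ is not linear.* Now $\Delta$ lies in no proper linear subspace. In particular, $\beta\neq0$ at its general point, by Lemma 1(b).

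Let $I$ be the set of pairs $(w,\lambda)$ such that $w=(x,y)$ lies in the open subset of $\Delta$ where $d\beta$ has maximal rank, and $\lambda\in H^*$ satisfies
$$\lambda\beta(x,B)=\lambda\beta(A,y)=0. \tag{9}$$
This is a vector bundle of positive rank, so it is irreducible of dimension at least $m+n$. Define proper subspaces
$$A^\circ=\{a:f(x+a,y)\equiv f(x,y)\},\qquad B^\circ=\{b:\lambda\beta(A,b)=0\text{ for all }(w,\lambda)\in I\}.$$
By (9), translating points of $\Delta$ by $B^\circ$ gives critical points. So $\Delta$ is invariant under translation by both $A^\circ$ and $B^\circ$. Put
$$\psi(x,y)=(x\bmod A^\circ)\otimes(y\bmod B^\circ).$$

The map $(w,\lambda)\mapsto(\beta(w),\lambda)$ sends $I$ into the conormal variety of $\overline{\beta(\Delta)}$, which has dimension $\dim H=m+n-e$. So for general $(w,\lambda)\in I$ there is a closed irreducible variety $F\subset\Delta$ through $w$, of dimension at least $e$, on which $\beta=h$ is constant and (9) holds.

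We claim that $\psi$ is constant on $F$. Take an arc in $F$ and a flat $S$ supplied by Lemma 2(b). It suffices to show that $A_S\subset A^\circ$ or $B_S\subset B^\circ$, since then $\psi$ is bounded along the arc.

Assume $A_S\not\subset A^\circ$, and let $\pi:H\to H/H_S^1$ be the quotient map. Then $\pi\beta(\Delta)$ is dense. Otherwise $f$ would divide a nonzero polynomial in $\pi\beta$, and every factor of such a polynomial is invariant under translation by $A_S$.

Since $h$ is general in $\beta(\Delta)$ and $\pi h=\pi h^2$, it follows that $h^2$ lies outside the closure of the critical values of $A\times B_S\to H_S^2$. So $(x(t),y'(t))$ is a regular point of this map for small $t\ne0$.

The $g_j$ are linearly independent, so (9) gives $\lambda\beta(A,y')=0$. Thus $\lambda$ annihilates the image of the differential at that point, which is $H_S^2$. As $(w,\lambda)$ is general and there are finitely many flats, every $\lambda$ occurring in $I$ annihilates $H_S^2$. Hence $B_S\subset B^\circ$, and the claim follows.

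By semicontinuity, the PPT map $\widehat\beta=\beta\oplus\psi$ has fibre dimension at least $e$ at every point of $\Delta$. For $w=(x,y)$, let $\tau_w$ be its restriction to
$$A_w\times B_w=(\mathbb Cx+A^\circ)\times(\mathbb Cy+B^\circ).$$
At points with $\psi\ne0$, the fibres of $\tau_w$ are whole fibres of $\widehat\beta$. For general $w\in\Delta$ we have $A_w\times B_w\subset\Delta$, so $e(\tau_w)\ge e$.

Let $A',B'$ run through the annihilator subspaces of $\widehat\beta$. These form finite families closed under intersection. The numbers $\dim(A'\cap A_w)$ and $\dim(B'\cap B_w)$ determine the smallest annihilator containing each of these intersections. They therefore determine the dimensions of the null spaces of $\tau_w$ and the type of its reduction. By Lemma 4 they determine $e(\tau_w)$.

These numbers depend only on which conditions $x\in A'+A^\circ$ and $y\in B'+B^\circ$ hold. Since $\Delta$ lies in no proper linear subspace, they are the same for general $w\in\Delta$ as for general $w\in A\times B$.

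Hence $e(\widehat\beta)\ge e$, and $\psi$ is fibre-constant. By Lemma 3, every facet has $A_S\subset A^\circ$ or $B_S\subset B^\circ$. This gives an $\varepsilon$ with $U_\varepsilon,V_\varepsilon\ne0$, contradicting flexibility. ∎

On $A\oplus B$, consider the $H$-valued forms $\theta=\beta(x,dy)$ and $\Omega=d\theta$. Explicitly,
$$\Omega\big((x,y),(\xi,\eta)\big)=\beta(x,\eta)-\beta(\xi,y).$$
Put $E_\beta(w)=\ker\Omega(w,\cdot)$. The involution $(\xi,\eta)\mapsto(\xi,-\eta)$ exchanges $E_\beta(w)$ with $\ker d\beta_w$ and changes the sign of $\Omega$.

**Lemma 7.** *If $\beta$ is flexible, then $\Omega$ vanishes on $\ker d\beta_w$ and on $E_\beta(w)$ at every regular point $w$.*

*Proof.* Let $F$ be a component of a general fibre; it is smooth. Along an arc in $F$,
$$\theta=\sum f_ig_j'\,\beta(a_i,b_j)\,dt.$$
By Lemma 2(a), this has at most a simple pole.

Choose a smooth projective compactification of $F$ with normal crossing boundary. Suppose a coordinate of $\theta$ is not logarithmic along a boundary component $t=0$. Locally it is
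$$t^{-k}\Big(c\,\frac{dt}t+\sum c_i\,dz_i\Big),\qquad k\ge1,$$
with holomorphic coefficients not all divisible by $t$. If $t\nmid c$, an arc with $z$ constant gives a pole of order $k+1$. Otherwise a general arc $t=s^2$, $z=z_0+sz_1$ gives a pole of order $2k$. Both are impossible.

Thus $\theta|_F$ is logarithmic, and Deligne's theorem gives $\Omega|_F=0$. The assertion extends to all regular points by continuity. ∎

## 6. Proof of the Theorem

We regard every state as acting on its local supports, so that its PPT map $\beta$ is nondegenerate.

**Proposition 8.** *Let $\rho$ be extreme with $e\ge2$. Then $\beta$ is flexible, and*
$$\operatorname{rank}\rho=\operatorname{rank}\rho^\Gamma=m+n-e.$$
*Statements 2 and 3 of the Theorem hold, and the facet projections $P_S$ act irreducibly on $H$.*

*Proof.* Facets exist, so $H_\varepsilon\ne H$ for every $\varepsilon$. If some $H_\varepsilon$ were nonzero, Lemma 5(b) would split $\rho$ into two PPT operators of smaller rank. Hence $H=H_*$, and likewise $H'=H'_*$.

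Both $\beta$ and $\gamma$ are therefore flexible, and Lemma 4 gives the ranks. By (7) with $\dim H_0=1$, the range of $\rho$ contains no product vector. By Lemma 5(d), the vectors $x\otimes y$ from the facets span $\ker\rho$, and the vectors $\bar x\otimes y$ span $\ker\rho^\Gamma$. This proves statement 3.

We use the usual extremality criterion [6]. Suppose a Hermitian operator $X$ annihilates $\ker\rho$, and $X^\Gamma$ annihilates $\ker\rho^\Gamma$. Then $\rho\pm sX$ is PPT for small $s$, so $X$ is a multiple of $\rho$.

A PPT state whose range lies in that of $\rho$ annihilates all the above vectors $x\otimes y$. Its partial transpose then annihilates the vectors $\bar x\otimes y$. The criterion gives statement 2.

Finally, let an orthogonal projection $Q$ commute with every $P_S$, and put $X=\rho^{1/2}Q\rho^{1/2}$. For $(x,y)\in A_S\times B_S$ and all $a,b$,
$$\langle\bar a\otimes b,X^\Gamma(\bar x\otimes y)\rangle=\langle\beta(x,b),Q\beta(a,y)\rangle=0.$$
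The criterion gives $Q=0$ or $Q=1$. ∎

Since $\operatorname{rank}\rho\ge m+n-e$, the Theorem follows from Proposition 8 and the next result.

**Proposition 9.** *Every extreme PPT state has $e\le2$.*

*Proof.* Take a counterexample of least rank and a facet $S$. Since $e_S^1+e_S^2=e\ge3$, we may interchange $A$ and $B$ so that $e_S^2\ge2$.

**Case I: every first block of a facet with fibre dimension at least two has $H_*=0$.**

Each facet of $\beta_S^2$ comes from a flat $T>S$ of $\beta$. Let $e'$ be the fibre dimension of the map induced on $(A_T/A_S)\times(B_S/B_T)$. Then
$$e\le e_T^1+e_T^2\le e_S^1+e'+e_T^2=e_S^1+e_S^2=e.$$
So $T$ is a facet of $\beta$, we have $e_T^1\ge2$, and $S$ defines a facet of $\beta_T^1$.

By assumption, $P_S$ is a sum of projections $Q_\varepsilon$ of $\beta_T^1$, and $P'_S$ is the corresponding sum. Lemma 5(b) gives
$$\langle P_S\beta(a,b),\beta(x,y)\rangle=\langle\gamma(x,b),P'_S\gamma(a,y)\rangle\qquad(a\in A,\ x\in A_T).$$
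By Lemma 3(b) for $\beta_S^2$, these spaces $A_T$ span $A$. Hence $\|P_S\beta\|=\|P'_S\gamma\|$ everywhere. Both $P_S\beta$ and $(1-P_S)\beta$ are then PPT maps, contradicting extremality.

**Case II: some first block of a facet has fibre dimension at least two and $H_*\ne0$.**

Rename this facet $S$, and put $\sigma=\beta_S^1$. Let $Q$ be the projection of $H$ onto the subspace $H_*\subset H_S^1$ belonging to $\sigma$. We will show that $Q$ commutes with all facet projections of $\beta$. Since $0\ne H_*\ne H$, this contradicts Proposition 8.

Write $A=A_S\oplus U$ and $B=V\oplus B_S$, and put
$$W=A_S\oplus V,\qquad W^+=A\oplus V,\qquad N=Q\sigma .$$
The reduction of $N$ is flexible, and $Q\beta$ factors through $W^+$. For $w\in W^+$, let
$$C(w)=\{v\in W^+:Q\Omega(w,v)=0\}.$$
For $w\in W$ we have $C(w)\cap W=E_N(w)\supset E_\sigma(w)$. Steps 1–3 prove that $Q\Omega$ vanishes on $C(w)$.

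*Step 1. For general $w\in W$ and general $a\in U$, there is $v_a\in a+W$ with $P_S\Omega(E_\sigma(w),v_a)=0$.*

For $t\ne0$, the map $\beta_t$ in (2) differs from $\beta$ by a linear change of variables. So Lemma 7 applies to its form $\Omega_t$.

Choose a general $y_2\in B_S$ and put $w_2=(a,y_2)$. Then $w+w_2$ is a regular point of $\beta_0$. The spaces $E_{\beta_t}(w+w_2)$ vary holomorphically for small $t$. At $t=0$ this space contains $E_\sigma(w)$ and $w_2$.

Take holomorphic sections $u(t),v(t)$ with $u(0)=(\xi,\eta)\in E_\sigma(w)$ and $v(0)=w_2$. Let $\dot v$ be the $W$-component of $v'(0)$. The coefficient of $t$ in $P_S\Omega_t(u(t),v(t))=0$ is
$$\Omega(u(0),\dot v)-P_S\beta(a,\eta)=0 .$$
So $v_a=a+\dot v$ has the required property.

Since $w\in E_\sigma(w)$, we have $v_a\in C(w)$. Let $a$ run through a general basis of $U$. Then $C(w)=E_N(w)+\operatorname{span}\{v_a\}$.

*Step 2. We have $Q\Omega(E_N(w),C(w))=0$.*

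Decompose the PPT operator of $N$ into extreme ones. The map of each summand is $Q_0\sigma$ followed by a linear isomorphism, for some subspace $H_0\subset H_*$. These subspaces span $H_*$, so it suffices to prove the assertion after applying each $Q_0$.

The summands have smaller rank than $\rho$, and their maps are dominant. Minimality and (7) give $\dim A_0+\dim B_0=\dim H_0+2$, where $A_0,B_0$ refer to $Q_0\sigma$.

Let $E_0\subset A_0\oplus B_0$ be the space $E$ of the reduction of $Q_0\sigma$, taken at the image $w_0$ of a general $w$. It has dimension two and contains $w_0$, so $Q_0\Omega$ vanishes on it. Since $E_N(w)$ maps into $E_0$, the form $Q_0\Omega$ vanishes on $E_N(w)$.

The map $E_\sigma(w)\to E_0$ is onto. Otherwise its image would be $\mathbb Cw_0$, and $x_0\otimes y_0$ would be fibre-constant for $\sigma$, contrary to Lemma 5(c).

In view of Step 1, it remains to consider $u=(\xi,\eta)\in E_N(w)$ with $\xi_0=\eta_0=0$. For such $u$,
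$$Q_0\Omega(u,v_a)=-Q_0\beta(a,\eta).$$

By Lemma 5(b), $\alpha=Q\beta(a,\cdot)$ is the first map of an extension of $N$. By (6) it vanishes on the null space of $N$, so we may pass to the reduction of $N$. Put
$$\widehat N=N\oplus(x_0\otimes y_0),\qquad \psi(x,y)=x_0\otimes Q_0\alpha(y).$$

We check that $\psi$ vanishes on every facet $T$ of $\widehat N$. Either $A_T$ maps to zero in $A_0$, in which case this is clear, or $B_T$ maps to zero in $B_0$. In the second case, $H_0$ is orthogonal to $N(\cdot,B_T)$. Since $T$ is a facet, $H_*$ is the orthogonal sum of the spans of $N(A_T,\cdot)$ and $N(\cdot,B_T)$. So $H_0$ lies in the first span, and (6) gives $Q_0\alpha(B_T)=0$.

By Lemma 3, $\psi$ is fibre-constant for $\widehat N$. Now $(\xi,-\eta)\in\ker d\widehat N_w$, so $x_0\otimes Q_0\alpha(\eta)=0$. This proves Step 2 for general $w$. By continuity it holds at every regular point of $N$.

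*Step 3. The form $Q\Omega$ vanishes on $C(w)$ wherever $d(Q\beta)$ is surjective.*

Fix $a,a'\in U$. At a regular point $w\in W$ of $N$, choose $v\in C(w)\cap(a+W)$ and $v'\in C(w)\cap(a'+W)$. Put
$$z(w)=Q\Omega(v,v').$$
By Step 2, this does not depend on the choices. The choices can be made holomorphically near each regular point. By Lemma 6 and Hartogs' theorem, $z$ extends holomorphically to all of $W$.

If $(\xi,\eta)\in C(x,y)$, then $(\xi,c^{-1}\eta)\in C(cx,y)$. Hence
$$z(cx,y)=c^{-1}z(x,y).$$
An entire function with this homogeneity is zero. So $Q\Omega$ vanishes on $C(w)$ for regular $w\in W$.

For $w'\in C(w)$ it follows that $C(w)\subset C(w')$. When $w'$ is near $w$, the dimensions agree, so the two spaces are equal. Because $C(w)+W=W^+$, these points $w'$ fill an open subset of $W^+$ as $w$ varies. Step 3 follows by analytic continuation.

*Step 4. The projection $Q$ commutes with $P_T$ for every facet $T$ of $\beta$.*

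Pull $\theta$ back along the family (3) for $T$, with coordinates $(h,t)\in H\times\mathbb C$. Since $\beta(A_T,B_T)=0$ and $\beta(x_1,y_1)=P_Th+O(t)$, we obtain
$$\theta=P_Th\,\frac{dt}t+\text{holomorphic},\qquad \Omega=P_T\,dh\wedge\frac{dt}t+\text{holomorphic}.$$

Let $v\in\ker Q$. For $t\neq0$, the points of this family are regular for $Q\beta$, and both $\partial_v$ and $\partial_t$ are tangent to its fibres. By Step 3, $Q\Omega(\partial_v,\partial_t)=0$. The coefficient of $1/t$ gives $QP_Tv=0$.

Thus $P_T$ preserves $\ker Q$. Being self-adjoint, it commutes with $Q$. This is the required contradiction. ∎

## References

1. L. Chen and D. Ž. Đoković, *Description of rank four entangled states of two qutrits having positive partial transpose*, J. Math. Phys. 52 (2011), 122203.
2. L. Chen and D. Ž. Đoković, *Properties and construction of extreme bipartite states having positive partial transpose*, Commun. Math. Phys. 323 (2013), 241–284; arXiv:1203.1364.
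3. P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.
4. L. O. Hansen, A. Hauge, J. Myrheim and P. Ø. Sollid, *Low rank positive partial transpose states and their relation to product vectors*, arXiv:1104.1519.
5. P. Horodecki, M. Lewenstein, G. Vidal and I. Cirac, *Operational criterion and constructive checks for the separability of low rank density matrices*, Phys. Rev. A 62 (2000), 032310.
6. J. M. Leinaas, J. Myrheim and E. Ovrum, *Extreme points of the set of density matrices with positive partial transpose*, arXiv:0704.3348.
7. J. M. Leinaas, J. Myrheim and P. Ø. Sollid, *Numerical studies of entangled PPT states in composite quantum systems*, arXiv:1002.1949.
8. J. M. Leinaas, J. Myrheim and P. Ø. Sollid, *Low rank extremal PPT states and unextendible product bases*, arXiv:1003.1221.
9. Ł. Skowronek, *Three-by-three bound entanglement with general unextendible product bases*, J. Math. Phys. 52 (2011), 122202.
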